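\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{List Decoding of Tanner Codes up to the Combinatorial Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that bounds on the list size of Tanner codes on spectral expanders can be turned into near-linear time decoders, regardless of how the bounds are proved. To every base code $\C_0\subseteq[q]^d$ of distance $\delta_0$ and every $\lambda<\delta_0$ we associate a threshold $\rho^*$, and prove the following.
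\begin{itemize}
\item At any radius below $\rho^*$, every Tanner code with base code $\C_0$ on a $\lambda$-expander can be list decoded in randomized time $O(n\log^3n)$, or deterministic time $O(n^2\log^3 n)$.
\item At any radius above $\rho^*$, Tanner codes with the same base code on $\sqrt{\lambda^2+14/d}$-expanders have unbounded lists.
\item For $\lambda<\delta_0\le1-1/q$, the threshold is strictly larger than the Johnson bound $\J_q(\delta)$ for the designed distance $\delta$. For the worst base code of distance $\delta_0$, it tends to $\delta_0\J_q(\delta_0)$ as $\lambda\to0$.
\end{itemize}
Earlier decoders either ran in time $n^{O(1/\eps^4)}$ at radius $\J_q(\delta)-\eps$, or required $\lambda$ to be polynomially small in $\eps$ and in the list size of the base code.
\end{abstract}

\section{Introduction}

Codes built from expander graphs have had linear time unique decoders since the work of Sipser and Spielman~\cite{SS96}. Their list decoding from errors is much more recent, and each known algorithm is tied to a particular proof that the list is small. One family of algorithms needs a Sum-of-Squares (SoS) proof of distance. Another needs an argument based on graph regularity, and hence very strong expansion. This paper asks whether the mere \emph{truth} of a list size bound suffices for fast decoding. For Tanner codes, we show that it essentially does.

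\subsection{Tanner Codes}

Let $G$ be a $d$-regular bipartite graph with $n$ vertices on each side and normalized second singular value at most $\lambda$. Let $\C_0\subseteq[q]^d$ be a base code of fractional distance $\delta_0>\lambda$. The Tanner code~\cite{Tan81,SS96,Zem01} consists of the words on the edges of $G$ whose restriction to each vertex lies in $\C_0$. Its distance is at least
\[
\delta:=\delta_0\cdot\frac{\delta_0-\lambda}{1-\lambda}
\]
(see~\cite{RS06}). The Johnson bound is $\J_q(\delta)=(1-\frac1q)\big(1-\sqrt{1-q\delta/(q-1)}\big)$.

Jeronimo, Srivastava and Tulsiani~\cite{JST23} gave the first list decoder from errors for these codes. It assumes $\lambda\le\delta_0/3$ and reaches radius $\J_q(\delta_0(\delta_0-\lambda))-\eps$ in time $n^{q^{O(d)}/\eps^4}$. Srivastava and Tulsiani~\cite{ST25}, and concurrently Jeronimo and Singh~\cite{JS25}, obtained randomized near-linear time for strong expanders. If $\C_0$ has lists of size $K$ at radius $\rho_0$, the decoder of~\cite{ST25} reaches radius $\delta_0\rho_0-\eps$, provided $\lambda\le c\,\eps^4/K^4$. To our knowledge, the algorithm of~\cite{JST23} has remained the only one for weaker expanders, and none has covered all $\lambda<\delta_0$.

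Our main theorem covers this whole range and makes no assumption on the base code. The threshold $\rho^*$ is specified in Definition~\ref{def:threshold}. Implied constants depend on $\C_0$, $\lambda$ and $\rho$.

\begin{theorem}\label{thm:main}
For every base code $\C_0\subseteq[q]^d$ and every $\lambda<\delta_0$, there is a threshold $\rho^*=\rho^*(\C_0,\lambda)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\rho<\rho^*$, every Tanner code with base code $\C_0$ on an $(n,d,\lambda)$-expander has lists of size $O(1)$ at radius $\rho$. The list can be computed in randomized time $O(n\log^3n)$, and in deterministic time $O(n^2\log^3n)$.
\item[(b)] If $\rho>\rho^*$, then for every $M$, some Tanner code with base code $\C_0$ on an $(n,d,\sqrt{\lambda^2+14/d})$-expander has $M$ codewords in a ball of radius $\rho$.
\end{enumerate}
\end{theorem}

For comparison, Ramanujan graphs have $\lambda^2\approx4/d$. The loss in (b) becomes arbitrarily small if one considers all base codes of a given distance (Corollary~\ref{cor:class}). We also locate the threshold.

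\begin{theorem}\label{thm:bounds}
Let $0<\lambda<\delta_0$.
\begin{enumerate}
\item[(a)] If $\delta_0\le1-1/q$, then $\rho^*>\J_q(\delta)$.
\item[(b)] Suppose every open ball of radius $\rho_0>0$ contains at most $K$ words of $\C_0$. If $0<\eps<\delta_0$ and $\lambda\le\eps^2/(16K)$, then $\rho^*\ge\rho_0(\delta_0-\eps)$, and lists at this radius have size at most $(K+1)^{64K/\eps^4}$.
\item[(c)] If $\delta_0<1-1/q$, then $\rho^*\ge\delta_0\J_q(\delta_0)-O_{q,\delta_0}(\lambda^{1/3})$. Conversely, let $q$ be a prime power and let $\J_q(\delta_0)$ be rational. Then for every $\lambda>0$, some linear base code of distance $\delta_0$ has $\rho^*\le\delta_0\J_q(\delta_0)$.
\end{enumerate}
\end{theorem}

By (a), these codes can be decoded in near-linear time at the Johnson bound itself, and slightly beyond it. Part (b) relaxes the requirement $\lambda=O(\eps^4/K^4)$ of~\cite{ST25} to $\lambda=O(\eps^2/K)$. It also improves the dependence on $K$ of their list size $\exp(O(K^9/\eps^3))$. Part (c) determines the worst-case radius as $\lambda\to0$. In particular, decoding up to the designed distance with bounded lists is impossible without an assumption on the base code.

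We leave open whether the term $14/d$ can be removed for a fixed base code, and whether linear time is possible. The constant in our running time comes from a compactness argument, and we give no explicit bound on it. Theorem~\ref{thm:main}(b) allows parallel edges, and it rules out constant list sizes but not polynomial ones.

\subsection{Our techniques}

As in~\cite{JST23}, we study pseudocodewords with low global correlation. That work shows, by simulating the proof of distance, that they behave like codewords. We argue in the opposite direction. A low-correlation pseudocodeword that is far from integral can be used to \emph{build} another Tanner code, on another expander, with a long list. The construction takes independent copies of the local distributions, and is inspired by Raghavendra's conversion of integrality gaps into dictatorship tests~\cite{Rag08}. A rounding step based on the theorem of Marcus, Spielman and Srivastava~\cite{MSS15} brings the degree of the new graph back to exactly $d$.

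This argument needs only second moments. We can therefore replace conditioning in the SoS hierarchy by a search of constant depth, guided by matrix multiplicative weights~\cite{AK16}.

\subsection{Related work}

Covering lemmas for list decoding come from Alev et al.~\cite{AJQST20} and from~\cite{JST23}. Reducing correlation by conditioning, which we use only in Section~\ref{sec:local}, is due to Barak, Raghavendra and Steurer~\cite{BRS11}. Anderson et al.~\cite{AHRS25} combined subspace enumeration with fast semidefinite programming to approximate 2-CSPs on graphs of low threshold rank. Our search is similar in spirit, and its progress measure is that of weak regularity~\cite{FK99}. The regularity step of~\cite{ST25} has a deterministic implementation in time $O(n^{3.5})$; see~\cite{FRW26}, which also gives deterministic $n^{1+\tau}$ time decoders for a different family of codes.

The radius $\delta_0\rho_0$ first appeared in the work of Gopalan, Guruswami and Raghavendra on tensor codes~\cite{GGR11}. Linear time list decoding of Tanner codes from erasures is due to Ron-Zewi, Wootters and Z\'emor~\cite{RWZ21}. Our final decoding step is a real-valued version of Viderman's method of locating a superset of the errors and erasing it~\cite{Vid13}, which Zhou and Guo extended to Tanner codes~\cite{ZG25}.

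\section{Preliminaries and Notation}

We write $\Delta$ for fractional Hamming distance. The base code $\C_0$ need not be linear. It has $Q\ge2$ words and minimum distance $\delta_0>\lambda$. Put $\sigma=(\delta_0-\lambda)/(1-\lambda)$, so that $\delta=\delta_0\sigma$. Running times count arithmetic operations on real numbers. Randomized algorithms succeed with probability $2/3$, which can be amplified by repetition.

\subsection{Expanders and Tanner codes}

Let $G=(L,R,E)$ be a $d$-regular bipartite graph, possibly with parallel edges, with $|L|=|R|=n$ and $V=L\cup R$. The edges at each vertex are numbered by \emph{ports} $1,\dots,d$. We write $e=(\ell,i,r,j)$ for an edge using port $i$ at $\ell$ and port $j$ at $r$. For a word $g\in[q]^E$, let $g_v\in[q]^d$ be its restriction to the edges at $v$. Thus a codeword is a labeling $h:V\to\C_0$ with $h_\ell(i)=h_r(j)$ on every edge. We denote by $\mathcal L(g,\rho)$ the set of codewords at distance at most $\rho$ from $g$.

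The subscript $\ell\sim r$ denotes a random edge, and $\ell,r$ denotes independent vertices. The graph is an \emph{$(n,d,\lambda)$-expander} if, over a random edge,
\begin{equation}\label{eq:eml}
|\Cov(f(\ell),f'(r))|\le\lambda\sqrt{\Var f(\ell)\cdot\Var f'(r)}\qquad\text{for all real functions } f,f'.
\end{equation}
This is equivalent to the usual condition on singular values. Applying it coordinatewise to Gram vectors shows that every positive semidefinite (PSD) kernel $k$ on $V$ satisfies
\begin{equation}\label{eq:kernel}
\Big|\E_{\ell\sim r}k(\ell,r)-\E_{\ell,r}k(\ell,r)\Big|\le\lambda\sqrt{\E_\ell k(\ell,\ell)\cdot\E_r k(r,r)}.
\end{equation}

\subsection{Configurations}

A configuration records what a list of $M$ codewords looks like from a random edge. Let $\Omega_M=[q]^d\times\C_0^M$, and write its elements as $v=(g_v,h^1_v,\dots,h^M_v)$.

\begin{definition}
An \emph{$M$-configuration} is a random tuple $(\ell,i,r,j)\in\Omega_M\times[d]\times\Omega_M\times[d]$ such that:
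\begin{enumerate}
\item[(C1)] $i$ is uniform and independent of $\ell$, and $j$ is uniform and independent of $r$;
\item[(C2)] almost surely, $g_\ell(i)=g_r(j)$ and $h^m_\ell(i)=h^m_r(j)$ for all $m$;
\item[(C3)] $\Delta_{mm'}:=\Prb[h^m_\ell(i)\ne h^{m'}_\ell(i)]>0$ whenever $m\ne m'$.
\end{enumerate}
Its \emph{radius} is $\max_m\Prb[h^m_\ell(i)\ne g_\ell(i)]$. It is \emph{$\lambda$-expanding} if \eqref{eq:eml} holds.
\end{definition}

We regard $\ell$ and $r$ as lying in two separate copies of $\Omega_M$, so that \eqref{eq:kernel} also applies to configurations.

\begin{definition}\label{def:threshold}
A number $\rho\ge0$ is \emph{admissible} for $(\C_0,\lambda)$ if, for some $M$, there is no $\lambda$-expanding $M$-configuration of radius at most $\rho$. The threshold $\rho^*(\C_0,\lambda)$ is the supremum of the admissible numbers.
\end{definition}

Every $\rho<\rho^*$ is admissible. Any $M$ distinct words of $\mathcal L(g,\rho)$ give a $\lambda$-expanding $M$-configuration of radius at most $\rho$, by sampling an edge of $G$. Hence lists have size less than $M$ at an admissible radius.

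We will need the standard proof of distance in the following form. Let $S_L$ and $S_R$ be events depending on $\ell$ and $r$ respectively, and let $u$ be the average of their probabilities. By \eqref{eq:eml} and the AM-GM inequality,
\begin{equation}\label{eq:sets}
\Prb[S_L\wedge S_R]\le u^2+\lambda u(1-u)=\lambda u+(1-\lambda)u^2.
\end{equation}
In a $\lambda$-expanding configuration, fix $m\ne m'$ and take the events $h^m_\ell\ne h^{m'}_\ell$ and $h^m_r\ne h^{m'}_r$. Then
\begin{equation}\label{eq:chain}
\delta_0u\le\Delta_{mm'}\le\Prb[S_L\wedge S_R]\le\lambda u+(1-\lambda)u^2.
\end{equation}
Since $u>0$, it follows that $u\ge\sigma$ and $\Delta_{mm'}\ge\delta$.

\subsection{Pseudocodewords}

Equip $\R^{V\times\C_0}$ with the inner product $\ip xy=\E_{v\in V}\sum_cx_v(c)y_v(c)$. An operator $X$ is described by $Q\times Q$ blocks $X_{vw}$, with $(Xx)_v=\E_wX_{vw}x_w$. In this normalization $xy^{\mathsf T}$ has blocks $x_vy_w^{\mathsf T}$, and
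\[
\tr X=\E_v\tr X_{vv},\qquad \|X\|_F^2=\E_{v,w}\sum_{c,c'}X_{vw}(c,c')^2.
\]
For symmetric operators let $\ip XY=\tr(XY)$. We use $\|X\|$ for the operator norm, and $|\cdot|_1$ for the sum of the absolute values of the entries of a block or vector.

A \emph{soft assignment} is a vector $t$ in which each $t_v$ is a probability distribution on $\C_0$. Its distance from integrality is measured by $\tau(t)=1-\|t\|^2$. A codeword $h$ corresponds to the soft assignment $x^h$ consisting of point masses. For $z=x^h-t$ we have
\begin{equation}\label{eq:z}
\|z\|^2=\tau(t)-2\ip zt\qquad\text{and}\qquad\|z\|^2\le2.
\end{equation}

Fix $g$ and $\rho$. The following function measures how badly $t$ and a symmetric operator $X$ fail to look like the first and second moments of a distribution on $\mathcal L(g,\rho)$:
\begin{align*}
\viol(t,X)={}&\Big(\E_\ell\sum_ct_\ell(c)\Delta(c,g_\ell)-\rho\Big)_++\E_v|X_{vv}-\diag(t_v)|_1\\
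&+\E_{e=(\ell,i,r,j)}\Big[\,|X_{\ell r}\one-t_\ell|_1+|X_{r\ell}\one-t_r|_1\\
&\hspace{2.5cm}+\sum_{c(i)=c'(j)}\big(-X_{\ell r}(c,c')\big)_++\sum_{c(i)\ne c'(j)}|X_{\ell r}(c,c')|\,\Big].
\end{align*}
It vanishes at $(x^h,x^h(x^h)^{\mathsf T})$ for every $h\in\mathcal L(g,\rho)$. Informally, a pseudocodeword is a pair $(t,tt^{\mathsf T}+Y)$ with $Y$ PSD and small violation. It has low correlation if $\|Y\|_F$ is small.

\subsection{Tools}

\begin{theorem}[Matrix multiplicative weights~\cite{AK16}]\label{thm:mmw}
Let $B_1,\dots,B_T$ be symmetric operators of norm at most $\Lambda$ in dimension $N$, and let $0<\beta\le1/\Lambda$. Let $P_s$ be $\exp(-\beta\sum_{s'<s}B_{s'})$ scaled to have trace $1$, and let $\bar B=\frac1T\sum_sB_s$. Then
\[
\frac1T\sum_s\ip{B_s}{P_s}\le\operatorname{eig}_{\min}(\bar B)+\beta\Lambda^2+\frac{\ln N}{\beta T}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{MSS15}}]\label{thm:mss}
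Let $v_1,\dots,v_m$ be independent random vectors with finite support, such that $\sum_a\E v_av_a^{\mathsf T}\preceq\mu I$ and $\E\|v_a\|^2\le\nu$ for all $a$. Then $\|\sum_av_av_a^{\mathsf T}\|\le(\sqrt\mu+\sqrt\nu)^2$ with positive probability.
\end{theorem}

The original statement assumes that the sum equals $I$. The version above follows by scaling and adding short deterministic vectors.

\begin{fact}\label{fact:column}
If $Y=\sum_av_av_a^{\mathsf T}\ne0$, then some unit vector $\phi=v_a/\|v_a\|$ has $\ip\phi{Y\phi}\ge\|Y\|_F^2/\tr Y$.
\end{fact}

\noindent This holds because $\sum_a\ip{v_a}{Yv_a}=\|Y\|_F^2$ and $\sum_a\|v_a\|^2=\tr Y$.

\section{Proof Overview}

\paragraph{Rigidity.} Suppose $t$ is far from integral and extends to a low-correlation pseudocodeword. Drawing $M$ independent labels at each vertex, coupled along the edges by $X$, gives approximately an $M$-configuration. It is expanding because tensor powers of $X$ are PSD. At an admissible radius this cannot happen (Section~\ref{sec:rigid}).

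\paragraph{Covering the list by directions.} Given such a $t$, we nevertheless try to find a covariance $Y$ using multiplicative weights. Every attempt is refuted by a linear test. For $h$ in the list and $z=x^h-t$, the matrix $zz^{\mathsf T}$ would pass all these tests, except for terms that are linear in $z$. The regret bound forces those terms to be large. This gives a constant number of directions, one of which correlates with $z$ (Section~\ref{sec:cover}).

\paragraph{Completing the algorithm.} We move $t$ along each direction and recurse. Some branch approaches $x^h$ in a constant number of steps, and unique decoding then recovers $h$ (Section~\ref{sec:decode}).

\paragraph{Optimality.} A configuration is a weighted expander carrying $M$ codewords. We turn it into a graph of large degree, and then split vertices repeatedly until each port has one edge (Section~\ref{sec:optimal}).

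\section{Rigidity of Pseudocodewords}\label{sec:rigid}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\rho$ be admissible and let $\gamma>0$. There is $\eta\in(0,1)$ such that, for every $(n,d,\lambda)$-expander, every word $g$, every soft assignment $t$ with $\tau(t)\ge\gamma$, and every PSD operator $Y$,
\[
\viol(t,tt^{\mathsf T}+Y)+\|Y\|_F^2\ge\eta.
\]
\end{lemma}

\begin{proof}
Let $M$ witness that $\rho$ is admissible. Suppose there is a sequence of graphs, words and pairs $(t,Y)$ with $\tau(t)\ge\gamma$ along which the left side is $o(1)$. Write $X=tt^{\mathsf T}+Y$.

We first make the entries bounded. Only an $o(1)$ fraction of the vertices have $|X_{vv}-\diag(t_v)|_1>1$. Set the rows and columns of $Y$ at these vertices to zero. This keeps $Y$ PSD and does not increase $\|Y\|_F$. The diagonal entries of $X$ are now at most $2$, so all its entries lie in $[-2,2]$. The terms of $\viol$ that changed are now bounded, and they come from an $o(1)$ fraction of the vertices and edges. So the violation is still $o(1)$.

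Define a signed measure on $\Omega_M\times[d]\times\Omega_M\times[d]$ as follows. For each edge $(\ell,i,r,j)$ of $G$ and all $\mathbf c,\mathbf c'\in\C_0^M$, place mass
\[
\frac1{|E|}\prod_{m=1}^MX_{\ell r}(c_m,c'_m)\qquad\text{on}\qquad\big((g_\ell,\mathbf c),\,i,\,(g_r,\mathbf c'),\,j\big).
\]
These are bounded measures on a fixed finite set, so a subsequence converges to some $P$. We claim that $P$ is a $\lambda$-expanding configuration of radius at most $\rho$, which is a contradiction. Throughout we use that products of $M$ bounded entries are Lipschitz functions of those entries.

The last two sums in $\viol$ show that $P$ is nonnegative and satisfies (C2). The terms $|X_{\ell r}\one-t_\ell|_1$ show that the left marginal of $P$ is the limit of the laws of $((g_\ell,\mathbf c),i)$, where $\ell\in L$ and $i\in[d]$ are independent and uniform and $\mathbf c\sim t_\ell^{\otimes M}$. The same holds on the right. Hence $P$ is a probability distribution satisfying (C1). By the first term of $\viol$, its radius is at most $\rho$. For $m\ne m'$,
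\[
P[h^m_\ell\ne h^{m'}_\ell]+P[h^m_r\ne h^{m'}_r]=2\lim\tau(t)\ge2\gamma.
\]
Together with (C1) and (C2), this gives (C3).

It remains to check expansion. Let $f,f':\Omega_M\to\R$ have mean zero under the left and right marginals of $P$. Put $f_\ell(\mathbf c)=f(g_\ell,\mathbf c)$ for $\ell\in L$, and $f_r(\mathbf c)=f'(g_r,\mathbf c)$ for $r\in R$. Define
\[
k(v,w)=f_v^{\mathsf T}X_{vw}^{\otimes M}f_w .
\]
If $X$ is the Gram matrix of vectors $u_{v,c}$, then $k$ is the Gram matrix of the vectors $\sum_{\mathbf c}f_v(\mathbf c)\,u_{v,c_1}\otimes\dots\otimes u_{v,c_M}$. So \eqref{eq:kernel} applies to $k$, and we compute the limit of each of its terms.
\begin{itemize}
\item By definition of $P$, we have $\E_{\ell\sim r}k(\ell,r)\to\E_P[f(\ell)f'(r)]$.
\item On average, $X_{vv}$ is within $o(1)$ of $\diag(t_v)$. Hence $\E_\ell k(\ell,\ell)\to\E_Pf(\ell)^2$, and similarly on the right.
\item Since $\|Y\|_F=o(1)$, on average over independent $\ell,r$ the block $X_{\ell r}$ is within $o(1)$ of $t_\ell t_r^{\mathsf T}$. Hence $\E_{\ell,r}k(\ell,r)\to\E_Pf(\ell)\cdot\E_Pf'(r)=0$.
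\end{itemize}
The limit of \eqref{eq:kernel} is therefore \eqref{eq:eml} for $P$.
\end{proof}

\section{Covering Lemma}\label{sec:cover}

\begin{lemma}[Covering by directions]\label{lem:cover}
Let $\rho$ be admissible and let $\gamma>0$. There are constants $\alpha,b>0$ such that the following holds for every constant $\zeta>0$. Given $G$, $g$ and a soft assignment $t$ with $\tau(t)\ge\gamma$, one can compute in time $O(n\log^3n)$ a set $\mathcal D$ of at most $b$ vectors of norm at most $1$, such that with probability at least $1-\zeta$,
\[
\max_{\psi\in\mathcal D}|\ip{x^h-t}\psi|\ge\alpha\qquad\text{for every }h\in\mathcal L(g,\rho).
\]
Such a set can also be computed deterministically in time $O(n^2\log^3n)$.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:rigid}. Write $\tau=\tau(t)$, and set
\[
N=2nQ,\qquad\Lambda=17Q,\qquad\xi=\frac{\eta}{12\Lambda},\qquad\beta=\frac\xi\Lambda,\qquad T=\Big\lceil\frac{\ln N}{\xi^2}\Big\rceil.
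\]
The algorithm has $T$ rounds. Round $s$ produces an operator $B_s$ and a vector $\phi_s$, both of norm at most $\Lambda$. Let $P_s$ be as in Theorem~\ref{thm:mmw}. The round starts from an approximation $\widehat P_s$ to $P_s$, described below, which is PSD, has trace $1$, and is given as an explicit sum of rank-one terms. Put $Y_s=\tau\widehat P_s$.

\paragraph{One round.} We choose $B_s$ and $\phi_s$ so that, for every $h\in\mathcal L(g,\rho)$ and $z=x^h-t$,
\begin{equation}\label{eq:round}
\ip{B_s}{Y_s}-\ip z{B_sz}\ge\eta/2-2|\ip{\phi_s}z|.
\end{equation}

Suppose first that $\viol(t,tt^{\mathsf T}+Y_s)\ge\eta/2$. In the definition of $\viol$, replace each absolute value and each positive part by a linear piece that is active at this point. This gives an affine function
\[
\mathcal A(t',X')=\ip a{t'}+\ip{B_s}{X'}+a_0
\]
which is at most $\viol$ everywhere, and equals it at $(t,tt^{\mathsf T}+Y_s)$. The entries of $a$ lie in $[-5,5]$. The functional $\ip{B_s}{X'}$ is an average over vertices of linear forms in $X'_{vv}$, plus an average over edges of linear forms in $X'_{\ell r}$, with all coefficients in $[-3,3]$. So $B_s$ has $O(n)$ nonzero entries, and $\|B_s\|\le6Q$. Let $\phi_s=a+2B_st$, which has norm at most $\Lambda$. Since $\viol$ vanishes on the list,
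\[
-\eta/2\ge\mathcal A\big(x^h,x^h(x^h)^{\mathsf T}\big)-\mathcal A(t,tt^{\mathsf T}+Y_s)=\ip{\phi_s}z+\ip z{B_sz}-\ip{B_s}{Y_s}.
\]
This implies \eqref{eq:round}.

Otherwise, Lemma~\ref{lem:rigid} gives $\|Y_s\|_F^2\ge\eta/2$. By Fact~\ref{fact:column} we can find a unit vector $\phi_s$ with $\ip{\phi_s}{Y_s\phi_s}\ge\eta/2$. Let $B_s=\phi_s\phi_s^{\mathsf T}$. Then \eqref{eq:round} holds because $\ip z{B_sz}=\ip{\phi_s}z^2\le2|\ip{\phi_s}z|$.

\paragraph{Approximating $P_s$.} Let $H=\beta\sum_{s'<s}B_{s'}$, so that $\|H\|=O(\log n)$. For any constant $\nu>0$, a Taylor polynomial $F$ in $H$ of degree $O(\log n)$ approximates every eigenvalue of $e^{-H/2}$ to within a factor $1\pm\nu$. Then $P'=F^2/\tr F^2$ is within $O(\nu)$ of $P_s$ in trace norm.

Draw independent vectors $y_1,\dots,y_k$ with uniform $\pm1$ coordinates in the orthonormal coordinate basis. Define
\[
P''=\frac1{k\tr F^2}\sum_{a=1}^k(Fy_a)(Fy_a)^{\mathsf T},\qquad\widehat P_s=\frac{P''}{\tr P''}.
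\]
The factor $\tr F^2$ cancels, so it need not be computed. For a random sign vector $y$ we have $\Var(\ip uy\ip{u'}y)\le2\|u\|^2\|u'\|^2$. Hence entry $(x,x')$ of $P''-P'$ has mean zero and variance at most $2P'_{xx}P'_{x'x'}/k$. Consider the norm
\[
\|Z\|_*=\|Z\|_F+\E_v|Z_{vv}|_1+\E_{\ell\sim r}|Z_{\ell r}|_1 .
\]
Since $\tr P'=1$, the Cauchy--Schwarz inequality gives $\E\|P''-P'\|_*\le(1+2Q)\sqrt{2/k}$. Every possible choice of $B_s$ satisfies $|\ip{B_s}Z|\le3\|Z\|_*$ for all symmetric $Z$. Moreover, the trace norm of $\widehat P_s-P''$ is $|\tr P''-1|\le\|P''-P'\|_*$. Consequently, conditioned on the earlier rounds,
\[
\E|\ip{B_s}{\widehat P_s-P_s}|=O(\Lambda\nu+\Lambda Q/\sqrt k).
\]
Choose the constants $\nu$ and $k$ so that this is at most $\xi\zeta$. By Markov's inequality, with probability at least $1-\zeta$,
\begin{equation}\label{eq:sketch}
\frac1T\sum_s|\ip{B_s}{\widehat P_s-P_s}|\le\xi.
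\end{equation}
The deterministic algorithm uses all $N$ basis vectors in place of the $y_a$. Then $\widehat P_s=P'$, and \eqref{eq:sketch} always holds.

\paragraph{Applying the regret bound.} Assume \eqref{eq:sketch}. By Theorem~\ref{thm:mmw} and \eqref{eq:z},
\[
\frac1T\sum_s\ip{B_s}{Y_s}\le\tau\operatorname{eig}_{\min}(\bar B)+3\Lambda\xi\le\ip z{\bar Bz}+2\Lambda|\ip zt|+\frac\eta4 .
\]
Comparing this with the average of \eqref{eq:round}, we obtain
\[
2\Lambda|\ip zt|+\frac2T\sum_s|\ip{\phi_s}z|\ge\frac\eta4.
\]
Let $\theta=\eta/(16\Lambda)$ and $\Phi=\frac1{T\Lambda^2}\sum_s\phi_s\phi_s^{\mathsf T}$, so that $\tr\Phi\le1$. We conclude that either $|\ip zt|\ge\theta$ or $\|\Phi^{1/2}z\|\ge\theta$.

\paragraph{Reducing the number of directions.} We choose orthonormal vectors greedily. Let $\Pi$ project onto the orthogonal complement of those chosen so far. While $\|\Pi\Phi\Pi\|_F>\theta^2/8$, apply Fact~\ref{fact:column} to $\Pi\Phi\Pi$ to obtain a new vector $\psi$ with $\ip\psi{\Phi\psi}\ge\theta^4/64$. Since $\tr\Phi\le1$, at most $64/\theta^4$ vectors are chosen.

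At the end, $\|\Phi^{1/2}\Pi z\|^2\le(\theta^2/8)\|z\|^2\le\theta^2/4$. So if $\|\Phi^{1/2}z\|\ge\theta$, then $\|(I-\Pi)z\|\ge\theta/2$, and some chosen $\psi$ has $|\ip z\psi|\ge\theta^3/16$. Let $\mathcal D$ consist of $t$ and the chosen vectors, and take $\alpha=\theta^3/16$ and $b=1+64/\theta^4$.

\paragraph{Running time.} Each $B_s$ is sparse or has rank one. So $H$ can be applied to a vector in time $O(n\log n)$, and $F$ in time $O(n\log^2n)$. A randomized round applies $F$ a constant number of times and does $O(n)$ further work. A deterministic round applies $F$ twice to each basis vector $y$, which yields the quantities $\|Fy\|$ and $\|F^2y\|$ needed for Fact~\ref{fact:column}. It then does $O(n^2)$ further work. There are $O(\log n)$ rounds, and the greedy step takes time $O(nT^2+T^3)$.
\end{proof}

\section{List Decoding up to the Threshold}\label{sec:decode}

Let $\kappa=(\delta_0-\lambda)/3$. The last step of the algorithm is Lemma~\ref{lem:unique} below, which recovers a codeword from a labeling that is wrong on at most a $\kappa^4/(d+1)$ fraction of $V$.

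\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The radius $\rho$ is admissible, so the list has bounded size. Let $\gamma=\kappa^4/(8(d+1))$. Take $\alpha$ and $b$ from Lemma~\ref{lem:cover}, decreasing $\alpha$ if necessary so that $\alpha\le\gamma/2$.

We build a tree of soft assignments, of depth $\lceil2/\alpha^2\rceil$, whose root is uniform at every vertex. At a node $t$, do the following.
\begin{enumerate}
\item Let $y_v$ be a most likely label under $t_v$, and run Lemma~\ref{lem:unique} on $y$. Output the result if it is a codeword within distance $\rho$ of $g$.
\item If $\tau(t)\ge\gamma$, compute $\mathcal D$ by Lemma~\ref{lem:cover}. Otherwise let $\mathcal D=\{t\}$.
\item The children of $t$ are the Euclidean projections of $t\pm\alpha\psi$, for $\psi\in\mathcal D$, onto the convex set of soft assignments. These are computed vertex by vertex.
\end{enumerate}
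The number of nodes is bounded by a constant that does not depend on $\zeta$. Choose $\zeta$ so that all calls to Lemma~\ref{lem:cover} succeed with probability at least $2/3$. The running time is then as claimed.

Fix $h\in\mathcal L(g,\rho)$, and write $z=x^h-t$ at a node $t$. If $|\ip z\psi|\ge\alpha$ for some $\psi\in\mathcal D$, then one of the vectors $t\pm\alpha\psi$ has squared distance at most $\|z\|^2-\alpha^2$ from $x^h$. Projection does not increase this distance. Since $\|z\|^2<2$ at the root, following such children leads to a node at which no such $\psi$ exists.

At this node, Lemma~\ref{lem:cover} forces $\tau(t)<\gamma$. Hence $\mathcal D=\{t\}$ and $|\ip zt|<\alpha$, and \eqref{eq:z} gives $\|z\|^2<2\gamma$. If $y_v\ne h_v$, then $t_v(h_v)\le1/2$, so $z_v(h_v)^2\ge1/4$. Thus $y$ differs from $h$ on at most an $8\gamma$ fraction of the vertices, and step 1 outputs $h$.
\end{proof}

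\subsection{Decoding from a nearby labeling}

The usual analysis of iterative decoding~\cite{Zem01} needs $\lambda$ to be smaller than $\delta_0$ by a constant factor. We therefore give a decoder that works for all $\lambda<\delta_0$.

\begin{lemma}\label{lem:unique}
Given $y:V\to\C_0$ that differs from a codeword $h$ on at most a $\kappa^4/(d+1)$ fraction of $V$, one can compute $h$ deterministically in time $O(n\log n)$.
\end{lemma}

\begin{proof}
Let $S=\{v:y_v\ne h_v\}$, and let $U$ be the set of endpoints of edges with $y_\ell(i)\ne y_r(j)$. Then $|U|\le(d+1)|S|$. With the norm $\|f\|^2=\E_{v\in V}f(v)^2$, both $\|\one_S\|$ and $\|\one_U\|$ are at most $\kappa^2$.

Let $A$ be the operator that averages over neighbors. Write $A=A_0+A_1$, where $A_0$ averages over the whole opposite side. Then $\|A_1\|\le\lambda$, and $|A_0f|\le\sqrt2\|f\|$ pointwise. Put $\mu=\delta_0-\kappa=\lambda+2\kappa\le1$, and compute
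\[
f_0=0,\qquad f_{k+1}=\max\Big\{\one_U,\ \frac{Af_k-\kappa}\mu\Big\}.
\]

We claim that $\|f_k\|\le\kappa/2$ for all $k$. Assuming this for $k$, we have $A_0f_k\le\kappa$, and so $0\le f_{k+1}\le\one_U+|A_1f_k|/\mu$. Since $\lambda/\mu\le1-2\kappa$, it follows that $\|f_{k+1}\|\le\kappa^2+(1-2\kappa)\kappa/2=\kappa/2$.

Next let $w_k=(\one_S-f_k)_+$. If $v\in S\setminus U$, then $y_v$ and $h_v$ differ on at least $\delta_0d$ ports, and each of these edges leads to a vertex of $S$. So $A\one_S(v)\ge\mu+\kappa$, which gives $1-f_{k+1}(v)\le Aw_k(v)/\mu$. Outside $S\setminus U$ we have $w_{k+1}=0$. Therefore $0\le w_{k+1}\le\one_S\cdot Aw_k/\mu$, and
\[
\|w_{k+1}\|\le\frac{\sqrt2\kappa^2+\lambda}\mu\|w_k\|\le(1-\kappa)\|w_k\|.
\]
For some $k=O(\log n)$, then, $w_k<1/2$ everywhere. The set $W=\{v:f_k(v)>1/2\}$ contains $S$, and its density is at most $4\|f_k\|^2\le\kappa^2<\sigma$.

Erase the labels in $W$. Every nonempty $W'\subseteq W$ contains a vertex with fewer than $\delta_0d$ edges into $W'$. Otherwise, by \eqref{eq:sets}, the density $u$ of $W'$ would satisfy $\delta_0u\le\lambda u+(1-\lambda)u^2$, and so $u\ge\sigma$. The label of such a vertex is determined by its unerased neighbors. Restoring the labels one at a time takes time $O(n)$.
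\end{proof}

\section{Optimality of the Threshold}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Since $\rho>\rho^*$, there is a $\lambda$-expanding $M$-configuration $P$ of radius less than $\rho$. We turn it into a code in three steps.

\paragraph{Rational weights.} The distributions that satisfy (C1) and are supported within the support of $P$ form a rational polytope. Replace $P$ by a nearby rational point of this polytope with the same support. Conditions (C2) and (C3) are unaffected. On a fixed support, the radius and the best constant in \eqref{eq:eml} are continuous. So the radius remains below $\rho$, and the expansion is arbitrarily close to $\lambda$.

\paragraph{A graph of large degree.} Let $P_L$ and $P_R$ be the laws of $\ell$ and $r$. For a common denominator $n_0$, create $n_0P_L(v)$ left vertices and $n_0P_R(v)$ right vertices of each type $v\in\Omega_M$. Between port $i$ of a left vertex of type $v$ and port $j$ of a right vertex of type $w$, put weight
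\[
\frac{d\cdot P(v,i,w,j)}{n_0\,P_L(v)P_R(w)}.
\]
By (C1), this matrix is doubly stochastic. The resulting weighted graph has the same expansion as $P$, because the endpoints of a random edge are independent and uniform given their types.

By Birkhoff's theorem, the matrix is a convex combination of perfect matchings between ports. Round the coefficients to multiples of $2^{-k}$ that sum to $1$. This gives a multigraph with exactly $2^k$ edges at every port. For large $k$, its expansion is again arbitrarily close to $\lambda$. By (C2), the types define a word $g$ and words $h^1,\dots,h^M$ on the edges. Their distances from one another and from $g$ are the same as in $P$.

\paragraph{Splitting vertices.} Suppose the current graph has left and right degrees $D_L$ and $D_R$, and that every left port carries the same even number of edges. Pair up the edges within each left port. Split each $\ell\in L$ into two vertices $\ell^+,\ell^-$ of the same type. For each pair, use an independent random sign to decide which of its edges goes to $\ell^+$ and which to $\ell^-$. The words on the edges do not change.

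Let $f:R\to\R$, with norms taken under the uniform measure, and let $Af(\ell)$ be its average over the neighbors of $\ell$. Its average over the neighbors of $\ell^\pm$ is $Af(\ell)\pm a_\ell(f)$, where
\[
a_\ell(f)=\frac1{D_L}\sum_{\text{pairs }(r,r')\text{ at }\ell}\pm\big(f(r)-f(r')\big).
\]
So the new averaging operator $A'$ satisfies $\|A'f\|^2=\|Af\|^2+\E_\ell a_\ell(f)^2$.

Let $v_\ell\in L^2(R)$ be the vector representing the functional $a_\ell/\sqrt{|L|}$. These vectors are independent. Taking expectations over the signs,
\[
\sum_\ell\E\ip{v_\ell}f^2\le\frac2{D_L}\|f\|^2,\qquad\E\|v_\ell\|^2\le\frac1{|L|D_L^2}\cdot\frac{D_L}2\cdot2|R|=\frac1{D_R}.
\]
By Theorem~\ref{thm:mss}, some choice of signs increases the square of the expansion parameter by at most $(\sqrt{2/D_L}+\sqrt{1/D_R})^2$.

Starting from degree $D$ on both sides, split the left side and then the right side. This halves both degrees, at a total cost of at most $((1+\sqrt2)^2+8)/D<13.9/D$. Repeat for $D=2^kd,\dots,4d,2d$. The costs sum to less than $13.9/d$, which leaves room for the two earlier perturbations.

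The final graph has one edge at each port, and expansion at most $\sqrt{\lambda^2+14/d}$. The words $h^1,\dots,h^M$ are distinct codewords of its Tanner code, and all lie within distance $\rho$ of $g$.
\end{proof}

\begin{corollary}\label{cor:class}
Let $\lambda'>\lambda$ and $\rho'>\rho$. Suppose that for every base code over $[q]$ of distance $\delta_0$, the Tanner codes on $\lambda'$-expanders have lists at radius $\rho'$ whose size is bounded independently of $n$. Then $\rho<\rho^*(\C_0,\lambda)$ for every such base code $\C_0$, and so Theorem~\ref{thm:main}(a) applies.
\end{corollary}

\begin{proof}
Repeat each coordinate of $\C_0$ exactly $s$ times. This preserves the distance. It does not increase $\rho^*$, since a configuration for $\C_0$ gives one for the repeated code by choosing a random copy of each port. If $\rho^*(\C_0,\lambda)\le\rho$, then Theorem~\ref{thm:main}(b) contradicts the hypothesis once $\lambda^2+14/(sd)\le\lambda'^2$.
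\end{proof}

\section{Bounds on the Threshold}

Let $D_q(y)=2y-\frac q{q-1}y^2$. This function is strictly concave, and on $[0,1-1/q]$ it is increasing with inverse $\J_q$. For a distribution $\pi$ on $[q]$ and a symbol $x$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:johnson}
1-\sum_{x'}\pi(x')^2\le D_q(1-\pi(x)),
\end{equation}
with equality only if $\pi$ gives the same mass to all symbols other than $x$.

\subsection{Beyond the Johnson bound}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(a)]
Let $p=\J_q(\delta)>0$, and suppose that $\rho^*\le p$. Then for every $M$ there is a $\lambda$-expanding $M$-configuration of radius at most $p+1/M$. Let $\nu$ be the empirical distribution of the pairs $(h^m_\ell,h^m_r)$ over $m\in[M]$, with marginals $\mu_\ell$ and $\mu_r$. Let $x=g_\ell(i)$.

The random tuple $(\nu,i,j,x)$ lies in a compact space that does not depend on $M$, so we may pass to a weak limit. In the limit, $i$ is uniform and independent of $\mu_\ell$, $j$ is uniform and independent of $\mu_r$, and $\nu$ is supported on pairs $(c,c')$ with $c(i)=c'(j)$. Let $\pi$ be the distribution of this common symbol.

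The average of $\Delta_{mm'}$ over all pairs converges to $\E[1-\sum_{x'}\pi(x')^2]$. By \eqref{eq:chain}, \eqref{eq:johnson} and concavity,
\[
\delta\le\E\Big[1-\sum_{x'}\pi(x')^2\Big]\le\E D_q(1-\pi(x))\le D_q(p)=\delta.
\]
Equality holds throughout. So almost surely $\max_{x'}\pi(x')=\pi(x)=1-p$, and the average of $\Delta_{mm'}-\delta\ge0$ over $m\ne m'$ tends to zero.

If $\Delta_{mm'}=\delta+\xi$, then $\sigma\le u\le\sigma+\xi/\delta_0$ in \eqref{eq:chain}. The first two inequalities of \eqref{eq:chain} then have slack at most $\xi$ and $2\xi/\delta_0$ respectively. Averaged over $m$ and $m'$, each slack is the expectation of a nonnegative continuous function of $(\nu,i,j)$. These functions must vanish almost surely in the limit, which means:
\begin{enumerate}
\item[(i)] any two distinct words in the support of $\mu_\ell$ are at distance exactly $\delta_0$, and likewise for $\mu_r$;
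\item[(ii)] any two pairs in the support of $\nu$ with the same common symbol share their left word or their right word.
\end{enumerate}
Pairwise intersecting edges of a bipartite graph form a star. So by (ii), the pairs with symbol $x$ all share one word. Hence, with positive probability, one of the marginals, say $\mu_\ell$, has an atom $c$ of mass at least $1-p$.

Since $i$ is uniform and independent of $\mu_\ell$, almost surely the most likely symbol under $\mu_\ell$ has mass exactly $1-p$ at \emph{every} port. Therefore $\mu_\ell(c)=1-p$, and every other word in the support differs from $c$ at all $d$ ports. Such a word exists because $p>0$. This contradicts (i), as $\delta_0<1$.
\end{proof}

\subsection{Using the list size of the base code}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(b)]
Consider a $\lambda$-expanding $M$-configuration of radius at most $\rho_0(\delta_0-\eps)$. It suffices to show that $M\le(K+1)^{64K/\eps^4}$. Put $a_v(m)=h^m_v$ if $\Delta(h^m_v,g_v)<\rho_0$, and $a_v(m)=\bot$ otherwise. For each $v$, this takes at most $K$ values other than $\bot$. By Markov's inequality, on either side it equals $\bot$ with probability at most $\delta_0-\eps$.

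We first show that, for $m\ne m'$,
\begin{equation}\label{eq:inc}
\Prb\big[a_\ell(m)\ne\bot,\ a_r(m')\ne\bot,\ h^m_\ell(i)\ne h^{m'}_r(j)\big]\ge0.9\,\eps^2.
\end{equation}
By \eqref{eq:chain}, the labels $h^m_v$ and $h^{m'}_v$ differ with probability at least $\sigma\ge\delta_0-\lambda$ on one of the two sides. By symmetry, suppose it is the left. Let $S$ be the event that $h^m_\ell\ne h^{m'}_\ell$ and $a_\ell(m)\ne\bot$, so that $\Prb[S]\ge\eps-\lambda$. Given $S$, the two labels differ at port $i$ with probability at least $\delta_0$. By \eqref{eq:eml}, we also have $\Prb[S,\ a_r(m')=\bot]\le(\delta_0-\eps)\Prb[S]+\lambda/4$. So the probability in \eqref{eq:inc} is at least $\eps(\eps-\lambda)-\lambda/4\ge0.9\eps^2$.

Now let $I\subseteq[M]$ with $|I|\ge2$, and let $m$ be uniform in $I$. For $c,c'\ne\bot$, let $\mu_v(c)=\Prb_m[a_v(m)=c]$, and let $\Gamma_{vw}(c,c')$ be the covariance of the events $a_v(m)=c$ and $a_w(m)=c'$. With $\theta=\eps^2/(16K)$, define
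\[
k(v,w)=\sum_{c,c'}\frac{\Gamma_{vw}(c,c')^2}{(\mu_v(c)+\theta)(\mu_w(c')+\theta)}.
\]
This kernel is PSD. Indeed, if $u_{v,c}$ is the centered indicator of $a_v(m)=c$, then $k$ is the Gram matrix of the vectors $\sum_cu_{v,c}\otimes u_{v,c}/(\mu_v(c)+\theta)$. Moreover,
\[
k(v,v)\le\sum_c(1-\mu_v(c))^2+\sum_{c\ne c'}\mu_v(c)\mu_v(c')\le K,
\]
where the sums range over the at most $K$ values taken by $a_v$.

On an edge with $c(i)\ne c'(j)$, we have $\Gamma_{\ell r}(c,c')=-\mu_\ell(c)\mu_r(c')$. The corresponding term of $k(\ell,r)$ is therefore at least $\mu_\ell(c)\mu_r(c')-\theta\mu_\ell(c)-\theta\mu_r(c')$. Average \eqref{eq:inc} over independent $m,m'\in I$, which are distinct with probability at least $1/2$. This gives $\E_{\ell\sim r}k(\ell,r)\ge0.45\eps^2-2K\theta$. By \eqref{eq:kernel},
\[
\E_{\ell,r}k(\ell,r)\ge0.45\eps^2-2K\theta-\lambda K\ge\eps^2/4.
\]

Fix $r$ with $\E_\ell k(\ell,r)\ge\eps^2/4$, and partition $I$ into at most $K+1$ parts according to $a_r(m)$. Consider the potential $\Psi(I)=\E_\ell\sum_c\mu_\ell(c)^2\in[0,1]$. Passing to the part $I'$ that contains a random $m\in I$ increases its expectation by at least
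\[
\E_\ell\sum_{c,c'}\frac{\Gamma_{\ell r}(c,c')^2}{\mu_r(c')}\ge\theta\E_\ell k(\ell,r)\ge\frac{\eps^4}{64K}.
\]
In particular, the partition is nontrivial. Since $\log|I|\le\log(K+1)+\E\log|I'|$, induction on $|I|$ gives
\[
\log|I|\le\frac{64K}{\eps^4}\,(1-\Psi(I))\log(K+1).
\]
Taking $I=[M]$ completes the proof.
\end{proof}

\subsection{The worst base code}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(c)]
Let $p=\J_q(\delta_0)<1-1/q$. By \eqref{eq:johnson} and concavity, if $K$ words of $\C_0$ lie within distance $p-\xi$ of one word, then $(1-1/K)\delta_0\le D_q(p-\xi)$. Hence $K=O_{q,\delta_0}(1/\xi)$. For small $\lambda$, the lower bound follows from part (b) with $\xi=\lambda^{1/3}$ and $\eps=O(\lambda^{1/3})$. For larger $\lambda$ it is trivial.

For the upper bound, we adapt the standard example of independently corrupted copies of one word, which shows that the Johnson bound is tight (see~\cite{GRS00}). Choose $K$ with $(q-1)/(K-1)\le\lambda^2$. Since $p$ is rational, for a suitable $d$ there are words $y,w_1,\dots,w_K,\iota\in\mathbb F_q^d$ whose entries at a uniformly random coordinate are independent, with the following distributions:
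\begin{itemize}
\item $y$ is uniform;
\item each $w_k$ is $0$ with probability $1-p$, and otherwise a uniform nonzero element;
\item $\iota$ is $1$ with probability $\delta_0$, and otherwise $0$.
\end{itemize}

Let $\C_0$ be the span of $\iota$ and the words $y+w_k$. Consider a nontrivial combination $\sum_k\alpha_k(y+w_k)+\alpha\iota$. If $\sum_k\alpha_k\ne0$, its weight is $1-1/q$. If all $\alpha_k$ vanish, its weight is $\delta_0$. Otherwise at least two of the $\alpha_k$ are nonzero. Then $\sum_k\alpha_kw_k$ takes any given value with probability at most $\frac1q+(1-\frac1q)(1-\frac{qp}{q-1})^2=1-\delta_0$, so the weight is at least $\delta_0$. Thus $\C_0$ has distance $\delta_0$.

Sample $\mathbf k\in[K]^M$ and $i,j\in[d]$ uniformly and independently, and define
\[
g_\ell=\iota(j)\cdot y,\qquad h^m_\ell=\iota(j)\cdot(y+w_{k_m}),\qquad g_r=y(i)\cdot\iota,\qquad h^m_r=\big(y(i)+w_{k_m}(i)\big)\cdot\iota.
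\]
Here $\ell$ depends only on $(\mathbf k,j)$, and $r$ depends only on $(\mathbf k,i)$, which gives (C1). Conditions (C2) and (C3) are immediate, and the radius is $\delta_0p$.

To check expansion, let $\Pi_i$ be the conditional expectation operator on functions of a uniform $k\in[K]$, given $w_k(i)$. It is an orthogonal projection of rank at most $q$ that fixes the constants. The average $\E_i\Pi_i$ commutes with all permutations of $[K]$. It therefore acts on mean-zero functions as a scalar, which by taking traces is at most $(q-1)/(K-1)\le\lambda^2$.

Given a function $f(\ell)$, let $f_1(\mathbf k)$ be its restriction to the event $\iota(j)=1$, centered to have mean zero. On the complementary event, $f$ is constant. Since $r$ is determined by $i$ and the values $w_{k_m}(i)$,
\[
\Var\E[f\mid r]\le\delta_0^2\,\E_i\|\Pi_i^{\otimes M}f_1\|^2.
\]
The operator $\Pi_i^{\otimes M}$ preserves the orthogonal Efron--Stein decomposition $f_1=\sum_{\emptyset\ne S\subseteq[M]}f_S$. The norm of $\Pi_i^{\otimes M}f_S$ is at most the norm obtained by applying $\Pi_i$ in just one coordinate of $S$. Hence $\E_i\|\Pi_i^{\otimes M}f_S\|^2\le\lambda^2\|f_S\|^2$. As $\Var f\ge\delta_0\|f_1\|^2$, we conclude that $\Var\E[f\mid r]\le\lambda^2\Var f$, which is \eqref{eq:eml}. This holds for every $M$, so $\rho^*\le\delta_0p$.
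\end{proof}

Repeat the coordinates of this base code and apply Theorem~\ref{thm:main}(b). This gives Tanner codes on arbitrarily good expanders with unbounded lists at every radius above $\delta_0\J_q(\delta_0)<\delta_0^2$. Low rate is not essential here. Enlarging the repeated base code to a maximal linear code of the same distance only adds codewords, and raises its rate to the Gilbert--Varshamov bound.

\begin{thebibliography}{AJQST20}
\small
\bibitem[AHRS25]{AHRS25} P. Anderson, S. B. Hopkins, A. Rajaraman, and D. Steurer. Faster MAX-CUT on bounded threshold rank graphs. arXiv:2511.11499.
\bibitem[AJQST20]{AJQST20} V. L. Alev, F. G. Jeronimo, D. Quintana, S. Srivastava, and M. Tulsiani. List decoding of direct sum codes. SODA 2020.
\bibitem[AK16]{AK16} S. Arora and S. Kale. A combinatorial, primal-dual approach to semidefinite programs. \emph{J. ACM}, 2016.
\bibitem[BRS11]{BRS11} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.
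\bibitem[FK99]{FK99} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 1999.
\bibitem[FRW26]{FRW26} D. Fathollahi, N. Ron-Zewi, and M. Wootters. Time- and space-efficient list decoding up to capacity. arXiv:2608.15937.
\bibitem[GGR11]{GGR11} P. Gopalan, V. Guruswami, and P. Raghavendra. List decoding tensor products and interleaved codes. \emph{SIAM J. Comput.}, 2011.
\bibitem[GRS00]{GRS00} O. Goldreich, R. Rubinfeld, and M. Sudan. Learning polynomials with queries: the highly noisy case. \emph{SIAM J. Discrete Math.}, 2000.
\bibitem[JS25]{JS25} F. G. Jeronimo and A. Singh. List decoding expander-based codes via fast approximation of expanding CSPs: I. arXiv:2509.05203.
\bibitem[JST23]{JST23} F. G. Jeronimo, S. Srivastava, and M. Tulsiani. List decoding of Tanner and expander amplified codes from distance certificates. FOCS 2023. arXiv:2311.02263.
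\bibitem[MSS15]{MSS15} A. W. Marcus, D. A. Spielman, and N. Srivastava. Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.}, 2015.
\bibitem[Rag08]{Rag08} P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC 2008.
\bibitem[RS06]{RS06} R. M. Roth and V. Skachek. Improved nearly-MDS expander codes. \emph{IEEE Trans. Inf. Theory}, 2006.
\bibitem[RWZ21]{RWZ21} N. Ron-Zewi, M. Wootters, and G. Z\'emor. Linear-time erasure list-decoding of expander codes. \emph{IEEE Trans. Inf. Theory}, 2021.
\bibitem[SS96]{SS96} M. Sipser and D. A. Spielman. Expander codes. \emph{IEEE Trans. Inf. Theory}, 1996.
\bibitem[ST25]{ST25} S. Srivastava and M. Tulsiani. List decoding expander-based codes up to capacity in near-linear time. FOCS 2025. arXiv:2504.20333.
\bibitem[Tan81]{Tan81} R. M. Tanner. A recursive approach to low complexity codes. \emph{IEEE Trans. Inf. Theory}, 1981.
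\bibitem[Vid13]{Vid13} M. Viderman. Linear-time decoding of regular expander codes. \emph{ACM Trans. Comput. Theory}, 2013.
\bibitem[Z\'em01]{Zem01} G. Z\'emor. On expander codes. \emph{IEEE Trans. Inf. Theory}, 2001.
\bibitem[ZG25]{ZG25} Z. Zhou and Z. Guo. Improved decoding of Tanner codes. arXiv:2501.12293.
\end{thebibliography}

\end{document}
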